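\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\bU}{\boldsymbol U}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\PF}{\Phi^{\mathcal F}}
\newcommand{\PS}{\Phi^{\mathcal S}}
\newcommand{\full}{\mathrm{compl}_{\mathcal F}}
\newcommand{\sparse}{\mathrm{compl}_{\mathcal S}}
\newcommand{\nv}{\mathsf v}
\newcommand{\ned}{\mathsf e}
\newcommand{\sA}{s_{\mathrm A}}
\newcommand{\sM}{s_{\mathrm M}}

\title[A short proof of the direct theorems for tensor trains]{Approximation Theory of Tensor Trains: A Short Proof of the Direct Theorems for Tensorized Multivariate Functions}
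\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tensor trains, tensorization, Besov spaces, approximation spaces, Jackson inequalities}

\begin{document}

\begin{abstract}
Ali and Nouy showed that a single tensor train format approximates Besov functions of isotropic, anisotropic and mixed smoothness at optimal or nearly optimal rates. We give a short proof that uses one encoding lemma and one thresholding step. The same construction covers linear and nonlinear approximation, dense and sparse cores, all three types of smoothness and every local polynomial degree.

The proof also improves the result. Nothing is lost when the degree is below the smoothness, and dense cores attain the optimal algebraic rate throughout the linear regime. In an appendix we determine exactly when one logarithmic factor in the original statement is correct.
\end{abstract}

\maketitle

\section{Introduction}
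This note concerns the approximation of functions on $\Omega=[0,1)^D$ by tensor trains (TTs) in the digits of their arguments. Its purpose is to simplify the proof of the main result of Ali and Nouy \cite[Theorems 5.8 and 5.10]{AN}, the direct estimates and embeddings for Besov spaces. No result of \cite{AN}, or of its univariate predecessor \cite{AN1}, is used.

\subsection{Previous Work}
The proof in \cite{AN} starts from the spline characterizations of Besov spaces and from the known linear and $n$-term spline rates. It encodes in turn a B-spline, its dilates, their tensor products and sums of these, with a separate approximation when the spline degree is too high. Linear approximation needs three different rank computations. Nonlinear approximation needs a bound on the finest active level and a rewiring of the network that brings different levels together.

The ingredients of our argument have earlier sources. Writing a sparse array as a TT with one data core and $0$--$1$ cores on either side is known from \cite{LYB,TEN}. TT representations of polynomials go back to \cite{Gra,Ose}. Balancing ranks at the middle of the train appears in the isotropic case of \cite{AN}, and in Lindsey's interpolative constructions \cite{Lin}. Thresholding level by level with geometrically decreasing budgets is a standard device \cite{BM}, and related multilevel arguments are used for ReLU networks in \cite{Suz,Sie,YF}. Our contribution is a way of combining these ideas that removes the case distinctions.

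\subsection{Approximation and Smoothness Classes}\label{sec:old}
Let $\PF_n$ be the set of TT-functions of local degree $m$ with at most $n$ parameters, and $\PS_n$ the set of those with at most $n$ non-zero parameters. Errors are measured in $L^p$. The target belongs to an anisotropic Besov space $AB^{\ba}_q(L^\tau)$, which includes the isotropic case, or to a mixed space $MB^{\sM}_q(L^\tau)$. Put
\begin{equation}\label{eq:sigma}
\sigma:=\frac{\sA}{D}=\Big(\sum_\nu\alpha_\nu^{-1}\Big)^{-1}\quad\text{or}\quad\sigma:=\sM,\quad\text{respectively},\qquad\delta:=\frac1\tau-\frac1p .
\end{equation}
For $\delta<\sigma$, the rates stated in \cite{AN} are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
space&range&$\PF_n$&$\PS_n$\\\hline
$AB$&$q=\tau=p$&$n^{-\sigma/c(\ba,D)}$&\\
$MB$&$q=\tau=p$&$n^{-\sigma/c(D)}(\log n)^{\sigma(D-1)}$&\\
$AB$&$q\le\tau<p<\infty$&$n^{-\sigma/2}$&$n^{-\sigma}$\\
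$MB$&$q\le\tau<p<\infty$, $p>1$&$n^{-\sigma/2}(\log n)^{\sigma(D-1)}$&$n^{-\sigma}(\log n)^{\sigma(D-1)}$\\\hline
\end{tabular}
\end{center}
Here $c(\ba,D)\ge1$, and $c(D)>1$ for $D\ge2$. If the smoothness exceeds $\min\{m+1,m+1/p\}$, an arbitrarily small amount is lost in $\sigma$. Embeddings into the TT-approximation classes accompany these rates.

\subsection{Main Results and Outline}
We encode a whole resolution level at once. A piecewise polynomial on a grid is a sum of boundedly many products of a table of coefficients and a monomial. The table is stored in two trees joined at their leaves, and the monomial has bounded rank. This gives the following.
\begin{itemize}
\item For every $m\ge0$, sparse TTs achieve the rate $\sigma$ and dense TTs the rate $\sigma-\delta/2$, with logarithms only in the mixed case (Theorem~\ref{thm:main}). Thus $c(\ba,D)$ and $c(D)$ can be replaced by $1$, and $\sigma/2$ by a larger exponent.
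\item The Besov embeddings follow (Corollary~\ref{cor:emb}). For completeness we also give brief proofs that the approximation classes are quasi-Banach spaces and that there is no inverse embedding.
\item A few details of the statement in \cite{AN} need correction, see Remark~\ref{rem:corr}. In particular, the last entry of the table is true if and only if $(D-1)(1/2-1/q)\le\sM$.
\end{itemize}
The direct theorem rests on one classical fact, Whitney's inequality on an interval. Burkholder's inequality is used in addition, but only to lower the power of the logarithm in the mixed case.

\subsection*{Outline}
Sections~\ref{sec:tens}--\ref{sec:classes} fix the setting. The main proof is in Section~\ref{sec:emb}, and Section~\ref{sec:concl} comments on it. Appendix~\ref{app:A} recalls Besov spaces and proves the classical decomposition that we use. Appendix~\ref{app:B} is needed only for the last entry of the table when $q>2$.

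Constants in $\lesssim$ may depend on $b$, $D$, $m$ and the parameters of the spaces, but not on functions, levels or $n$.

\section{Tensorization}\label{sec:tens}
Fix an integer $b\ge2$. At level $L\in\N_0$, write the coordinates of $x\in\Omega$ as
\[
x_\nu=\sum_{k=1}^Li_\nu^kb^{-k}+b^{-L}\bar x_\nu,\qquad i^k_\nu\in\{0,\dots,b-1\},\quad\bar x_\nu\in[0,1).
\]
A function on $\Omega$ becomes a function of $T=(L+1)D$ variables, ordered as in \cite{AN}:
\begin{equation}\label{eq:order}
(z_1,\dots,z_T):=(i_1^1,\dots,i_D^1,\ \dots,\ i_1^L,\dots,i_D^L,\ \bar x_1,\dots,\bar x_D).
\end{equation}

\begin{definition}[Cells and Blocks]
For $l\in\N_0^D$ put $|l|:=\sum_\nu l_\nu$. The \emph{$l$-cells} are the $b^{|l|}$ half-open boxes with sides $b^{-l_\nu}$ that partition $\Omega$. Their \emph{parent cells} are the cells of the index $(\max\{l_\nu-1,0\})_\nu$. Given an order $r\ge1$, let $V_l$ be the space of functions that on each $l$-cell are polynomials of degree less than $r$ in each variable. We call its elements \emph{blocks}.
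\end{definition}

A parent cell consists of at most $b^D$ cells. By scaling and the equivalence of quasi-norms in finite dimension, if $g\in V_l$, $K$ is an $l$-cell or a parent cell, and $0<\tau\le\infty$, then
\begin{equation}\label{eq:inv}
\|g\|_{L^\infty(K)}\lesssim b^{|l|/\tau}\|g\|_{L^\tau(K)},\qquad
\|\partial_\nu g\|_{L^\infty(K)}\lesssim b^{l_\nu}\|g\|_{L^\infty(K)},
\end{equation}
where the derivative is taken cell by cell.

\section{Tensor Networks}\label{sec:tn}
Let $S$ be a finite-dimensional space of functions on $[0,1)$ with a fixed basis. Except in Theorem~\ref{thm:spaces}, $S=\mathbb P_m$, the polynomials of degree at most $m$.

\begin{definition}[Tensor Train]
A \emph{train} $\bU$ of level $L$ for a function $\varphi$ is a factorization
\[
\varphi(x)=U_1(z_1)\cdots U_T(z_T),\qquad U_t(z_t)\in\mathbb R^{r_{t-1}\times r_t},\quad r_0=r_T=1,
\]
in which the last $D$ cores have entries in $S$. An entry of a core is described by its $b$ values or its $\dim S$ coefficients. We write $\full(\bU)$ for the number of all these parameters and $\sparse(\bU)$ for the number of non-zero ones.
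\end{definition}

We view a train as a layered graph. Layer $t$ has $r_t$ vertices, and each non-zero entry of $U_t$ labels an edge from layer $t-1$ to layer $t$. Then $\varphi$ is the sum, over all paths from the first vertex to the last, of the product of the labels. Parallel edges may be combined by adding their labels. Let $\nv$ and $\ned$ be the numbers of vertices and edges. With $B:=\max\{b,\dim S\}$,
\begin{equation}\label{eq:cost}
\ned\le\sparse\le B\,\ned,\qquad\full\le B\sum_tr_t^2\le B\,\nv^2 .
\end{equation}
We use two standard operations on trains of the same level.
\begin{itemize}
\item \emph{Sum.} Place the graphs side by side, and identify their first vertices and their last vertices. Both $\nv$ and $\ned$ are subadditive.
\item \emph{Product.} Take Kronecker products of corresponding cores. This is allowed if the resulting entries lie in $S$ for $t>LD$. A factor with ranks at most $R$ multiplies $\nv$ by at most $R$ and $\ned$ by at most $R^2$.
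\end{itemize}

\section{Approximation Classes}\label{sec:classes}
\begin{definition}[TT-Approximation Classes]
Let $\PF_n$ and $\PS_n$ consist of $0$ and of all functions that have a train, of any level, with $\full\le n$ and $\sparse\le n$, respectively. Put $E(f,\Phi_n):=\inf_{\varphi\in\Phi_n}\|f-\varphi\|_p$. For $s>0$ and $0<p,q\le\infty$, the classes $\cF^s_q(L^p)$ and $\cS^s_q(L^p)$ are defined by the finiteness of
\[
\big\|\big(n^{s-1/q}E(f,\Phi_{n-1})\big)_{n\ge1}\big\|_{\ell^q},\qquad\Phi=\PF\text{ and }\Phi=\PS,\text{ respectively}.
\]
\end{definition}
By monotonicity, for any fixed integer $C\ge1$ this quantity is equivalent to
\begin{equation}\label{eq:discrete}
\|f\|_p+\big\|\big(b^{sJ}E(f,\Phi_{Cb^J})\big)_{J\ge1}\big\|_{\ell^q}.
\end{equation}
The next result is \cite[Theorem 4.12]{AN}. The rates in Section~\ref{sec:emb} do not depend on it.

\begin{theorem}[TT-Approximation Spaces]\label{thm:spaces}
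Let $S\subset L^p$ be invariant under the maps $u\mapsto u((i+\cdot)/b)$, $0\le i<b$. Then both classes are quasi-Banach spaces, and $\cF^s_q(L^p)\hookrightarrow\cS^s_q(L^p)\hookrightarrow\cF^{s/2}_q(L^p)$.
\end{theorem}
\begin{proof}
Take a train of complexity at most $n$, in either sense, for some $\varphi\ne0$. After deleting the vertices that lie on no complete path, we have
\begin{equation}\label{eq:trim}
T\le n,\qquad\nv\le\ned+1\le n+1 .
\end{equation}
Hence $\PF_n\subset\PS_n\subset\PF_{B(n+1)^2}$, which gives the embeddings. In the dense case we may also assume $r_t\le Br_{t-1}$, since otherwise the columns of $U_t$ are linearly dependent and $r_t$ can be lowered. Then $\sum r_t^2\lesssim n$.

To raise the level, let $\psi$ be the column of basis functions of $S$. The product of the last $D$ cores equals $A\,(\psi(\bar x_1)\otimes\dots\otimes\psi(\bar x_D))$ for a matrix $A$ with $O(n)$ entries. Since $\psi((i+x)/b)=M(i)\psi(x)$ for some matrices $M(i)$, at level $L'>L$ this Kronecker product factors into $(L'-L+1)D$ cores of bounded size. We absorb $A$ into the first of them. For $L'\le n$, this adds $O(n)$ to $\ned$ and to $\sum r_t^2$.

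Adding two trains at their larger level now gives $\Phi_n+\Phi_n\subset\Phi_{cn}$, by \eqref{eq:cost}. For nested, scale-invariant subsets of a quasi-Banach space with $\Phi_0=\{0\}$, this inclusion implies that the approximation classes are quasi-Banach spaces \cite[Section 3.1]{GKNV}.
\end{proof}

\section{Embeddings of Smoothness Classes}\label{sec:emb}
Let $0<\tau\le p\le\infty$, and assume $\delta<\sigma$ in \eqref{eq:sigma}. We treat two cases together:
\begin{enumerate}
\item[(A)] $Y=AB^{\ba}_q(L^\tau)$ with $0<q\le\infty$, and $d:=0$;
\item[(M)] $Y=MB^{\sM}_q(L^\tau)$ with $0<q\le\tau$, and $d:=D-1$.
\end{enumerate}
The order $r$ is that of the differences defining $Y$, see Appendix~\ref{app:A}. Two further exponents affect only logarithms. Put $\rho:=\min\{p,2\}$ in case (M) with $\tau\ge1$ and $p<\infty$, and $\rho:=\min\{p,1\}$ otherwise. Put $\gamma:=(1/\rho-1/q)_+$. In case (M) with $p<\infty$, this means $\gamma=(1/2-1/q)_+$.

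\subsection{Block Decompositions}
Call $h\in V_l$ \emph{oscillating} if, whenever $l_\nu\ge1$, its integral in $x_\nu$ over each $b$-adic interval of length $b^{1-l_\nu}$ vanishes for all values of the other variables. Restriction to a union of parent cells preserves this property. The following lemma is of classical type and does not involve trains. It is proved in Appendix~\ref{app:A}.

\begin{lemma}[Blocks]\label{lem:blocks}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There is a set $\Lambda\subset\N_0^D$, containing $0$ and at most $(j+1)^d$ indices with $|l|=j$ for each $j$, such that every $f\in Y$ is a sum $\sum_{l\in\Lambda}g_l$ in $L^\tau$ with $g_l\in V_l$ and
\[
\|(a_l)_{l\ne0}\|_{\ell^q}\lesssim|f|_Y,\qquad a_l:=b^{\sigma|l|}\|g_l\|_\tau .
\]
If $\rho>1$, the $g_l$ are oscillating.
\item Let $h_l\in V_l$, oscillating if $\rho>1$. Then $\|\sum_lh_l\|_p^\rho\lesssim\sum_l\|h_l\|_p^\rho$.
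\end{enumerate}
\end{lemma}
By \eqref{eq:inv} and H\"older's inequality, $\|g_l\|_p\lesssim b^{(\delta-\sigma)|l|}a_l$. So the series also converges in $L^p$, and
\begin{equation}\label{eq:start}
\|f-g_0\|_p\lesssim|f|_Y,\qquad a_0+\|f\|_p\lesssim\|f\|_Y .
\end{equation}

\subsection{Encoding Blocks}
For a block $g$, put $g^L:=g$ if $m\ge r-1$. Otherwise let $g^L$ be obtained by setting $\bar x=0$ at level $L$, that is, $g^L(x):=g(b^{-L}\lfloor b^Lx\rfloor)$. For $g\in V_l$ and $L>|l|$, \eqref{eq:inv} gives
\begin{equation}\label{eq:round}
\|g-g^L\|_\infty\lesssim b^{(1+1/\tau)|l|-L}\|g\|_\tau .
\end{equation}

\begin{lemma}[Two Trees]\label{lem:trees}
Fix $0<\theta\le1$. Let $g\in V_l$ be non-zero on at most $N$ of the $l$-cells, and let $L>|l|$. Then $g^L$ has a train of level $L$ with
\[
\nv\lesssim N^{1-\theta}b^{\theta|l|/2}+L,\qquad\ned\lesssim N^{1-\theta}b^{\theta|l|/2}+L+N .
\]
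\end{lemma}
\begin{proof}
\emph{Step 1: $g$ is constant on cells.} Assume $g\neq0$ and $j:=|l|\ge1$, the other cases being trivial. Call the digit $i_\nu^k$ \emph{active} if $k\le l_\nu$. A cell is specified by its $j$ active digits. Its indicator is therefore a single path, whose labels test the active digits and equal $1$ elsewhere. Take this path for each cell on which $g\ne0$. Multiply its \emph{middle edge}, the one at the $\lceil j/2\rceil$-th active digit, by the value of $g$.

In each layer to the left of the middle edges, merge the vertices whose cells agree in the active digits already read. In each layer to the right, merge those whose cells agree in the active digits still to be read. Identify the resulting duplicate edges on either side. We obtain two trees joined by at most $N$ middle edges. A complete path is determined by its middle edge, so the graph represents $g$, and $\ned\le\nv+N$.

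A layer reached after exactly $a$ active digits has at most
\[
\min\{N,b^a,b^{j-a}\}\le N^{1-\theta}b^{\theta\min\{a,j-a\}}
\]
vertices, and only one if $a=j$. In the order \eqref{eq:order}, if $z_t$ is active and $t>D$, then $z_{t-D}$ is active. Hence each $a<j$ occurs in at most $D$ layers. Summing two geometric series gives the bound on $\nv$.

\emph{Step 2: general $g$.} Let $y_\nu$ be the fractional part of $b^{l_\nu}x_\nu$. Then
\begin{equation}\label{eq:mono}
g=\sum_{\kappa\in\{0,\dots,r-1\}^D}c_\kappa\,y_1^{\kappa_1}\cdots y_D^{\kappa_D},\qquad
y_\nu=\sum_{l_\nu<k\le L}b^{l_\nu-k}i_\nu^k+b^{l_\nu-L}\bar x_\nu,
\end{equation}
where Step 1 applies to each $c_\kappa$. If $m<r-1$, omitting the terms with $\bar x_\nu$ gives $g^L$. In both cases $y_\nu$ has the form $\sum_t\lambda_t(z_t)$. By the binomial theorem,
\[
(1,w,\dots,w^{r-1})\,P(\lambda)=\big(1,w+\lambda,\dots,(w+\lambda)^{r-1}\big)
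\]
for a matrix $P(\lambda)$ of polynomials of degree less than $r$. Thus $y_\nu^{\kappa_\nu}$ is an entry in the first row of $\prod_tP(\lambda_t(z_t))$. It has a train with ranks at most $r$ that does not depend on $\bar x_\mu$ for $\mu\ne\nu$. Applying the product and sum rules to \eqref{eq:mono} multiplies the bounds of Step 1 by constants ($r^{2D}$ in the case of $\nv$).
\end{proof}

\subsection{Direct Embeddings for Tensor Trains}
\begin{theorem}[Approximation of Besov Spaces with Tensor Trains]\label{thm:main}
In cases (A) and (M), for every $m\ge0$, $f\in Y$ and $n\ge2$,
\begin{align}
E(f,\PS_n)&\lesssim n^{-\sigma}(\log n)^{d(\sigma+\gamma)}\|f\|_Y,\label{eq:S}\\
E(f,\PF_n)&\lesssim n^{-(\sigma-\delta/2)}(\log n)^{d(2\sigma+\gamma)}\|f\|_Y.\label{eq:F}
\end{align}
If $m\ge r-1$ and $n\ge D+2(m+1)^{2D}$, then $\|f\|_Y$ may be replaced by $|f|_Y$.
\end{theorem}
\begin{proof}
Fix an integer $J\ge1$. Take $N=b^J$ for \eqref{eq:S} and $N=b^{J/2}$ for \eqref{eq:F}, and put
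\[
\varepsilon:=\frac{\sigma-\delta}{1+\delta},\qquad\theta:=\frac\varepsilon{1+\varepsilon},\qquad\eta:=b^{-\sigma J}(b^J/N)^\delta .
\]
For $l\in\Lambda$ write $k:=|l|-J$. If $k\le0$, let $u_l:=g_l$. If $k\ge1$, put $N_k:=Nb^{-\varepsilon k}$, and let $u_l$ equal $g_l$ on the parent cells $K$ with
\[
\|g_l\|_{L^\tau(K)}>N_k^{-1/\tau}\|g_l\|_\tau
\]
and zero elsewhere. There are at most $N_k$ such $K$. Hence $u_l=0$ for $k>J/\varepsilon$, and only $O(J^{d+1})$ blocks remain. By \eqref{eq:round}, we can take $L$ to be a fixed multiple of $J$ such that $\varphi:=\sum_lu_l^L$ satisfies
\begin{equation}\label{eq:depth}
\Big\|\varphi-\sum_lu_l\Big\|_\infty\lesssim b^{-2\sigma J}\|f\|_Y .
\end{equation}
The left side is zero if $m\ge r-1$.

\emph{Error.} Let $k\ge1$ and $h_l:=g_l-u_l$. By \eqref{eq:inv}, $\|h_l\|_\infty\lesssim(b^{J+k}/N_k)^{1/\tau}\|g_l\|_\tau$. Interpolating with $\|h_l\|_\tau\le\|g_l\|_\tau$ gives
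\begin{equation}\label{eq:tail}
\|h_l\|_p\lesssim(b^{J+k}/N_k)^\delta\,b^{-\sigma(J+k)}a_l=\eta\,b^{-\varepsilon k}a_l .
\end{equation}
H\"older's inequality gives $\sum_{|l|=j}a_l^\rho\lesssim(j+1)^{d\gamma\rho}|f|_Y^\rho$ for $j\ge1$. So, by Lemma~\ref{lem:blocks}(ii),
\begin{equation}\label{eq:err}
\Big\|f-\sum_lu_l\Big\|_p\lesssim\eta\Big(\sum_{k\ge1}b^{-\varepsilon\rho k}\sum_{|l|=J+k}a_l^\rho\Big)^{1/\rho}\lesssim\eta\,J^{d\gamma}|f|_Y .
\end{equation}

\emph{Complexity.} The block $u_l$ occupies at most $b^{J+k}$ cells if $k\le0$, and at most $b^DN_k$ cells if $k\ge1$. Both numbers are $O(b^{J-\theta|k|})$. Apply Lemma~\ref{lem:trees} with exponent $1$ in the first case and $\theta$ in the second. Since $b^{J/2}\le N$ and $\varepsilon(1-\theta)=\theta$, the leading terms are bounded by
\[
b^{(J+k)/2}\le Nb^{-|k|/2}\qquad\text{and}\qquad N_k^{1-\theta}b^{\theta(J+k)/2}\le Nb^{-\theta k/2},
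\]
respectively. Thus $u_l^L$ has a train with
\begin{equation}\label{eq:one}
\nv\lesssim Nb^{-\theta|k|/2}+L,\qquad\ned\lesssim b^{J-\theta|k|/2}+L .
\end{equation}
Add these trains. There are at most $(J+k+1)^d$ of them for each $k$, and $JL\lesssim N$. Hence $\varphi$ has a train with
\[
\nv\lesssim NJ^d,\qquad\ned\lesssim b^JJ^d .
\]

\emph{Conclusion.} By \eqref{eq:cost}, the choice $N=b^J$ gives $\sparse\lesssim b^JJ^d$ and $\eta=b^{-\sigma J}$. The choice $N=b^{J/2}$ gives $\full\lesssim b^JJ^{2d}$ and $\eta=b^{-(\sigma-\delta/2)J}$. Take the largest $J$ for which the complexity bound is at most $n$, and use \eqref{eq:depth} and \eqref{eq:err}.

For the boundedly many $n$ that admit no such $J$, use \eqref{eq:start} with the approximant $0$, or with $g_0$ for the seminorm version. Indeed, if $m\ge r-1$, the polynomial $g_0$ has a train of level $0$ with $r_t\le(m+1)^{D-t}$, hence with at most $\sum_{i=1}^D(m+1)^{2i}\le D+2(m+1)^{2D}$ parameters.
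\end{proof}

\begin{corollary}[Embeddings]\label{cor:emb}
Let $m\ge0$, $0\le\delta<\sigma$ and $0<q,\bar q\le\infty$.
\begin{enumerate}[label=(\roman*)]
\item $AB_q^{\ba}(L^\tau)$ embeds continuously in $\cS_q^\sigma(L^p)$ and in $\cF_q^{\sigma-\delta/2}(L^p)$.
\item $MB_q^{\sM}(L^\tau)$ embeds continuously in $\cS^s_{\bar q}(L^p)$ and in $\cF_{\bar q}^{s-\delta/2}(L^p)$ for $\delta<s<\sM$.
\item If $Y\hookrightarrow\cS^s_\infty(L^p)$, then $(L^p,Y)_{\vartheta,\bar q}\hookrightarrow\cS_{\bar q}^{\vartheta s}(L^p)\hookrightarrow\cF_{\bar q}^{\vartheta s/2}(L^p)$ for $0<\vartheta<1$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Here $d=0$, so we may index $a_l$ by $|l|$. By \eqref{eq:depth} and the first inequality in \eqref{eq:err},
\[
\eta^{-1}E(f,\Phi_{Cb^J})\lesssim\sup_{k\ge1}b^{-\varepsilon k/2}a_{J+k}+b^{-\sigma J}\|f\|_Y .
\]
The $\ell^q$ quasi-norm in $J$ of the right side is $\lesssim\|f\|_Y$. Now use \eqref{eq:discrete}.

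(ii) Choose $s<s'<\sM$. With the order $r$ unchanged, $MB_q^{\sM}(L^\tau)\hookrightarrow MB_\tau^{s'}(L^\tau)$ by the definition of the seminorms. Apply Theorem~\ref{thm:main} to the latter space.

(iii) Let $K(f,t):=\inf_{g\in Y}(\|f-g\|_p+t|g|_Y)$. Since $\|g\|_Y\lesssim|g|_Y+\|f-g\|_p+\|f\|_p$, we have $E(f,\PS_n)\lesssim K(f,n^{-s})+n^{-s}\|f\|_p$. Insert this into \eqref{eq:discrete}, and then use Theorem~\ref{thm:spaces}.
\end{proof}

\begin{remark}[Comparison with \cite{AN}]\label{rem:corr}
The first two rows of the table in Section~\ref{sec:old} follow from \eqref{eq:F} with $\delta=0$. The other two dense entries follow from $\sigma-\delta/2>\sigma/2$. In the mixed case, the gain in the power of $n$ absorbs all logarithms. The sparse entries are \eqref{eq:S}, apart from the mixed case with $q>2$, which Appendix~\ref{app:B} settles. Corollary~\ref{cor:emb} gives the embeddings. We depart from a literal reading of \cite{AN} in three points, and in each the literal statement is false.
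\begin{enumerate}[label=(\alph*)]
\item The seminorm alone cannot bound the error when $m<r-1$. The function $x_1^{m+1}$ then has seminorm zero, but by \eqref{eq:trim} it has positive distance from $\PS_n$.
\item We allow the implied constants in the conditions $C\sim r^{2D}$ and $n\gtrsim(m+1)^{2D}$ of \cite{AN} to depend on $D$. They cannot all be uniform: for $m=0$ and $n<D$ we have $\PF_n=\{0\}$, while $f=1$ has seminorm zero.
\item The sparse mixed estimate fails when $(D-1)(1/2-1/q)>\sM$. The accompanying embedding into $\cS^s_\infty$ has to be read with $s<\sM$. See the end of Appendix~\ref{app:B}.
\end{enumerate}
\end{remark}

\subsection{No Inverse Embedding}
As in \cite[Theorem 5.12]{AN}, a rapidly oscillating function rules out a converse.

\begin{theorem}[No Inverse Embeddings]
For all $s,s'>0$ and $0<p,q\le\infty$, we have $\cF^s_q(L^p)\not\hookrightarrow B^{s'}_q(L^p)$.
\end{theorem}
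\begin{proof}
The indicator $f_L$ of $\{i_1^L=0\}$ is a single path, so $\|f_L\|_{\cF^s_q}\lesssim L^s$. Its values at spacing $b^{-L}$ in $x_1$ form a non-constant $b$-periodic integer sequence. This sequence is not a polynomial, so its $r$-th difference is a non-zero integer at least once in each period. Hence $|f_L|_{B^{s'}_q(L^p)}\gtrsim b^{Ls'}$ for large $L$.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}
\paragraph{\bfseries The role of sparsity.}
A full block with $b^j$ coefficients is stored as a matrix of size about $b^{j/2}\times b^{j/2}$, whatever the shape of its cells. This is why dense cores lose no power of $n$ when $\tau=p$. The factors $c(\ba,D)$ and $c(D)$ arise in \cite{AN} from counting all digits read so far, rather than the active ones. When $\tau<p$, our dense trains keep about $\sqrt n$ scattered fine cells and our sparse trains about $n$. This accounts for the loss $\delta/2$. We do not claim that this loss is optimal.

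\medskip
\paragraph{\bfseries The role of the local degree.}
The degree $m$ enters the construction only through the decision to keep or omit $\bar x$ in \eqref{eq:mono}. Omitting it requires $O(\log n)$ further layers per block, and the number of blocks is polylogarithmic in $n$. This is why $m=0$ gives the same rates as any other degree.

\appendix
\section{Review of Smoothness Classes}\label{app:A}
\subsection{Besov Spaces}
Fix an integer $r>\max_\nu\alpha_\nu$ or $r>\sM$, respectively; in \cite{AN} it is the smallest such integer. Let $\Delta_h^{r,\nu}$ be the $r$-th forward difference in $x_\nu$, set to zero where it involves points outside $\Omega$. For $\emptyset\ne\beta\subset\{1,\dots,D\}$ put
\[
\omega^\beta(f,t):=\sup_{0<h_\nu\le t_\nu}\Big\|\prod_{\nu\in\beta}\Delta_{h_\nu}^{r,\nu}f\Big\|_\tau,\qquad\omega^\nu:=\omega^{\{\nu\}} .
\]
These moduli are monotone and doubling in each $t_\nu$. The usual integral seminorms are therefore equivalent to
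\[
|f|_{AB}:=\sum_\nu\big\|\big(b^{\alpha_\nu k}\omega^\nu(f,b^{-k})\big)_{k\ge0}\big\|_{\ell^q},\qquad
|f|_{MB}:=\sum_{\beta\ne\emptyset}\big\|\big(b^{\sM|l|}\omega^\beta(f,b^{-l})\big)_{l\in\N_0^\beta}\big\|_{\ell^q},
\]
where $b^{-l}:=(b^{-l_\nu})_\nu$. We put $\|f\|_Y:=\|f\|_\tau+|f|_Y$. The isotropic space $B^s_q(L^\tau)$ uses differences in all directions. Its seminorm dominates that of $AB_q^{(s,\dots,s)}(L^\tau)$, so it is covered by case (A).

\subsection{Proof of Lemma~\ref{lem:blocks}}
We use Whitney's inequality with the averaged modulus: for $0<\tau\le\infty$ and $u\in L^\tau(0,1)$,
\begin{equation}\label{eq:whitney}
\inf_{P\in\mathbb P_{r-1}}\|u-P\|_\tau\lesssim\|\Delta_h^ru(x)\|_{L^\tau(dh\,dx)},\qquad(h,x)\in(0,1)^2 .
\end{equation}
See \cite{Sto} and \cite[Chapter 12, Section 5]{DL}, or the univariate case of \cite[Theorem 1.1 and Lemma 2.1]{DDH}.

\emph{Projections.} For $\tau\ge1$, let $Q$ be the $L^2(0,1)$-projection onto $\mathbb P_{r-1}$. For $\tau<1$, let $Q$ be Lagrange interpolation, of a fixed Borel representative, at the nodes $(i+\xi)/r$, $0\le i<r$, where $\xi\in(0,1)$ is a parameter. Averaging over such a shift is a known substitute for bounded linear operators when $\tau<1$, cf.\ \cite{Run}. In both cases $Q$ is linear, fixes $\mathbb P_{r-1}$, and satisfies $\|Qu\|_{L^\tau(d\xi\,dx)}\lesssim\|u\|_\tau$. For interpolation this holds because the Lagrange polynomials are uniformly bounded and $\int_0^1\sum_i|u((i+\xi)/r)|^\tau d\xi=r\|u\|_\tau^\tau$.

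Let $Q_k$ apply $Q$, rescaled, on each $b$-adic interval of length $b^{-k}$, and put $Q_{-1}:=0$. Applying \eqref{eq:whitney} on each interval and summing gives
\begin{equation}\label{eq:Q}
\|Q_ku\|_{L^\tau(d\xi\,dx)}\lesssim\|u\|_\tau,\qquad
\|u-Q_ku\|_{L^\tau(d\xi\,dx)}\lesssim\|\Delta^r_{hb^{-k}}u\|_{L^\tau(dh\,dx)} .
\end{equation}
Let $Q_k^\nu$ act in $x_\nu$, with its own parameter $\xi_\nu$. Operators acting in different variables commute. By Fubini's theorem, we may apply \eqref{eq:Q} in one variable at a time. This gives
\begin{align}
\Big\|f-\prod_\nu Q^\nu_{l_\nu}f\Big\|_{L^\tau(d\xi\,dx)}&\lesssim\sum_\nu\omega^\nu(f,b^{-l_\nu}),\label{eq:QA}\\
\Big\|\prod_\nu(Q^\nu_{l_\nu}-Q^\nu_{l_\nu-1})f\Big\|_{L^\tau(d\xi\,dx)}&\lesssim\omega^{\{\nu:\,l_\nu\ge1\}}(f,b^{1-l}),\qquad l\ne0,\label{eq:QM}
\end{align}
where \eqref{eq:QA} uses $I-\prod_\nu Q^\nu=\sum_\nu Q^1\cdots Q^{\nu-1}(I-Q^\nu)$.

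\emph{Part (i), case (A).} Put $l_\nu(j):=\lfloor j\sigma/\alpha_\nu\rfloor$, so that $|l(j)|\le j$. Choosing a suitable $\xi$ for each $j$ in \eqref{eq:QA}, we find $f_j\in V_{l(j)}$ with
\[
b^{\sigma j}\|f-f_j\|_\tau\lesssim\sum_\nu b^{\alpha_\nu l_\nu(j)}\omega^\nu(f,b^{-l_\nu(j)}).
\]
Each value of $l_\nu(j)$ occurs boundedly often, so the left side has $\ell^q$ quasi-norm $\lesssim|f|_Y$. The blocks are $f_0$ and the differences $f_j-f_{j-1}$, the latter regarded as elements of $V_l$ for one fixed $l\ge l(j)$ with $|l|=j$.

\emph{Part (i), case (M).} Take $\Lambda=\N_0^D$ and $g_l:=\prod_\nu(Q^\nu_{l_\nu}-Q^\nu_{l_\nu-1})f$. The sum over $\max_\nu l_\nu\le k$ is $\prod_\nu Q_k^\nu f$. It tends to $f$ in $L^\tau$ for almost every $\xi$, because the bound \eqref{eq:QA} decays geometrically. If $\tau\ge1$, nothing depends on $\xi$, and \eqref{eq:QM} gives the required estimate. The $g_l$ are then oscillating, since $Q_k$ preserves integrals over $b$-adic intervals of length $b^{-k}$. If $\tau<1$, then $q\le\tau$, Jensen's inequality and \eqref{eq:QM} give $\int\sum_{l\ne0}a_l^q\,d\xi\lesssim|f|_Y^q$, and we fix a suitable $\xi$.

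\emph{Part (ii).} For $\rho\le1$ this is the triangle inequality for $\|\cdot\|_p^\rho$. Otherwise $1<p<\infty$ and $\rho=\min\{p,2\}$. For martingale differences $X_k$, Burkholder's inequality \cite{Bur} gives
\[
\Big\|\sum_kX_k\Big\|_p\lesssim\Big\|\Big(\sum_kX_k^2\Big)^{1/2}\Big\|_p\le\Big(\sum_k\|X_k\|_p^\rho\Big)^{1/\rho}.
\]
Let $\mathbb E_i^\nu$ average in $x_\nu$ over $b$-adic intervals of length $b^{-i}$, with $\mathbb E^\nu_{-1}:=0$. Put $H_k:=\prod_\nu(\mathbb E^\nu_{k_\nu}-\mathbb E^\nu_{k_\nu-1})$ for $k\in\N_0^D$. Applying the inequality once in each variable gives $\|u\|_p^\rho\lesssim\sum_k\|H_ku\|_p^\rho$.

By oscillation, $H_kh_l=0$ unless $k\ge l$. For $k\ge l$, \eqref{eq:inv} gives $\|H_kh_l\|_p\lesssim b^{-\max_\nu(k_\nu-l_\nu)}\|h_l\|_p$: use the derivative bound in a direction attaining the maximum, and bound each other factor of $H_k$ by $2$. This kernel is summable, so Young's convolution inequality in $\ell^\rho$ completes the proof.\qed

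\section{The Sharp Logarithm for Sparse Trains}\label{app:B}
In case (M) with $q>2$, the bound \eqref{eq:S} has a larger logarithm than the one stated in \cite{AN}. Here we find the exact order. The upper bound compresses the middle edges by the row-splitting method of Lupanov \cite{Lup} and Nechiporuk \cite{Nec}.

\begin{lemma}[Indicators]\label{lem:lup}
Let $1\le j=|l|<L$ and $1\le N\le b^j$. The indicator of a union of at most $N$ of the $l$-cells has a train of level $L$ with
\[
\ned\lesssim\frac Nj\log\frac{6b^j}N+jb^{5j/8}+L .
\]
\end{lemma}
\begin{proof}
Start from Step 1 of Lemma~\ref{lem:trees}. The two trees have $O(b^{j/2}+L)$ edges. The middle edges are the ones of a $0$--$1$ matrix, with rows indexed by the first $\lceil j/2\rceil$ active digits and columns by the others. Let $w$ be the largest integer with $(6b^j/N)^w\le b^{j/8}$. If $w=0$, the bound already holds.

Otherwise cut the rows into segments of length $W:=\lceil wb^j/N\rceil$, the last one possibly shorter. Split the ones in each segment into as few groups of size at most $w$ as possible. There are at most $2N/w+b^{\lceil j/2\rceil}$ groups. As sets of columns, at most
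\[
b^{j/2}\sum_{i\le w}\binom Wi\le b^{j/2}(3W/w)^w\le b^{5j/8}
\]
of them are distinct. For each distinct set, add a vertex to the layer after the middle edges, and give it a copy of the outgoing edge of each of its at most $w\lesssim j$ members. The edges in a group have the same starting vertex and the same label. They can therefore be replaced by one edge to the corresponding new vertex.
\end{proof}

\begin{theorem}[Sharp Sparse Rate]\label{thm:sharp}
In Theorem~\ref{thm:main}, the right side of \eqref{eq:S} may be multiplied by $(\log n)^{-\sigma}$. In case (M) with $2\le q\le\tau\le p<\infty$, the resulting order is sharp:
\[
\sup_{\|f\|_Y\le1}E(f,\PS_n)\asymp n^{-\sM}(\log n)^{(D-1)(\sM+1/2-1/q)-\sM}.
\]
\end{theorem}
\begin{proof}
\emph{Upper bound.} Take the blocks $u_l$ from the proof of Theorem~\ref{thm:main}, with $N=b^J$. It suffices to achieve $\ned\lesssim b^JJ^{d-1}$ with the same order of error. By \eqref{eq:one}, the blocks with $|k|>J/4$ already fit this budget.

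For a non-zero block with $|k|\le J/4$, put $\eta_l:=b^{-\sigma J-\varepsilon|k|}a_l$. On each parent cell, consider the coefficient vectors in \eqref{eq:mono} of all blocks, or of all oscillating blocks if $\rho>1$. They form one of finitely many subspaces defined by rational equations, so the integer vectors in it form a lattice of full rank. Replace the coefficient vector of $u_l$ by a nearest point of $\eta_l$ times this lattice. The Euclidean length at most doubles, since $0$ is a candidate, so \eqref{eq:depth} persists. The block changes by $O(\eta_l)$ in $L^\infty$. This matches \eqref{eq:tail}, so the total error is still $\lesssim b^{-\sigma J}J^{d\gamma}|f|_Y$.

Each $c_\kappa/\eta_l$ is now integer-valued, with $L^\tau$ quasi-norm $\lesssim b^{(\sigma+\varepsilon)|k|}$. Expand it in binary as $\sum_{i\ge0}2^i(\chi_i^+-\chi_i^-)$, where $\chi_i^\pm$ are the digits of its positive and negative parts. The number of cells on which $\chi_i^\pm=1$ is $O(b^{J-\theta|k|})$, as before. By Chebyshev's inequality it is also
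\[
\lesssim b^{J+k}\big(2^{-i}b^{(\sigma+\varepsilon)|k|}\big)^{\min\{\tau,1\}} .
\]
A weighted geometric mean of the two bounds is $\lesssim b^{J-c(|k|+i)}$ for some $c>0$. In particular, only $O(J)$ values of $i$ occur. Use Lemma~\ref{lem:lup} in place of Step 1 of Lemma~\ref{lem:trees}. Since $3J/4\le|l|\le5J/4$, these blocks cost
\[
\ned\lesssim J^d\sum_{|k|\le J/4}\ \sum_{0\le i\lesssim J}\Big(\frac{1+|k|+i}J\,b^{J-c(|k|+i)}+Jb^{25J/32}\Big)\lesssim b^JJ^{d-1}.
\]

\emph{Lower bound.} The pseudo-dimension of a class is the largest $P$ for which there are points $x^1,\dots,x^P$ and thresholds $t_1,\dots,t_P$ such that the conditions $\varphi(x^i)>t_i$ take all $2^P$ patterns as $\varphi$ ranges over the class. Warren's theorem \cite{War} implies that $P\ge n$ polynomials of degree at most $n$ in $n$ variables have at most $(CP)^n$ sign patterns. By \eqref{eq:trim}, $\PS_n$ is covered by $n^{O(n)}$ choices of level, ranks and positions of the non-zero parameters. For each choice, $\varphi(x)$ is a polynomial of degree at most $n$ in at most $n$ parameters. So the pseudo-dimension $P$ of $\PS_n$ satisfies $P<n$ or $2^P\le n^{O(n)}(CP)^n$. Hence $P\lesssim n\log n$.

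Dinh D\~ung \cite{Dung} proved the following for $1<\tau,p<\infty$, $\sM>(1/\tau-1/p)_+$ and $q\ge\min\{p,2\}$. The smallest worst-case $L^p$ error on the unit ball of the periodic mixed Besov space, over all classes of pseudo-dimension at most $P$, has order $P^{-\sM}(\log P)^{(D-1)(\sM+1/2-1/q)}$. Restriction to $\Omega$ maps that ball into a bounded subset of $Y$. Taking $P\asymp n\log n$ gives the claim.
\end{proof}

Consequently, the last entry of the table in Section~\ref{sec:old} holds exactly when $(D-1)(1/2-1/q)\le\sM$. It fails, for every $m$, when $D=8$, $\sM=1$, $q=\tau=3$ and $p=4$. The theorem also shows that $MB_q^{\sM}(L^\tau)\not\hookrightarrow\cS_\infty^{\sM}(L^p)$ for $D\ge3$ and $2\le q\le\tau\le p<\infty$.

\begin{thebibliography}{99}
\bibitem{AN} M.~Ali and A.~Nouy, Approximation theory of tree tensor networks: tensorized multivariate functions, arXiv:2101.11932. Theorem numbers refer to the revised version.
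\bibitem{AN1} M.~Ali and A.~Nouy, Approximation theory of tree tensor networks: tensorized univariate functions, \emph{Constr. Approx.} 58 (2023); arXiv:2007.00118 and arXiv:2007.00128.
\bibitem{BM} L.~Birg\'e and P.~Massart, An adaptive compression algorithm in Besov spaces, \emph{Constr. Approx.} 16 (2000), 1--36.
\bibitem{Bur} D.~L.~Burkholder, Martingale transforms, \emph{Ann. Math. Statist.} 37 (1966), 1494--1504.
\bibitem{DL} R.~A.~DeVore and G.~G.~Lorentz, \emph{Constructive Approximation}, Springer, 1993.
\bibitem{Dung} Dinh D\~ung, Non-linear approximations using sets of finite cardinality or finite pseudo-dimension, \emph{J. Complexity} 17 (2001), 467--492.
\bibitem{DDH} Dinh D\~ung, Nguyen Van D\~ung and Nguyen Dinh Hoa, Whitney's theorem for local anisotropic polynomial $L_p$-approximation, $0<p<1$, arXiv:1306.2093.
\bibitem{Gra} L.~Grasedyck, Polynomial approximation in hierarchical Tucker format by vector-tensorization, preprint, RWTH Aachen, 2010.
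\bibitem{GKNV} R.~Gribonval, G.~Kutyniok, M.~Nielsen and F.~Voigtlaender, Approximation spaces of deep neural networks, \emph{Constr. Approx.} 55 (2022), 259--367.
\bibitem{LYB} L.~Li, W.~Yu and K.~Batselier, Faster tensor train decomposition for sparse data, arXiv:1908.02721.
\bibitem{Lin} M.~Lindsey, Multiscale interpolative construction of quantized tensor trains, arXiv:2311.12554.
\bibitem{Lup} O.~B.~Lupanov, On rectifier and switching-and-rectifier schemes, \emph{Dokl. Akad. Nauk SSSR} 111 (1956), 1171--1174.
\bibitem{Nec} E.~I.~Nechiporuk, Rectifier networks, \emph{Soviet Physics Doklady} 8 (1963), 5--7.
\bibitem{Ose} I.~V.~Oseledets, Constructive representation of functions in low-rank tensor formats, \emph{Constr. Approx.} 37 (2013), 1--18.
\bibitem{Run} K.~V.~Runovskii, On approximation by families of linear polynomial operators in $L_p$-spaces, $0<p<1$, \emph{Mat. Sb.} 185 (1994).
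\bibitem{Sie} J.~W.~Siegel, Optimal approximation rates for deep ReLU neural networks on Sobolev and Besov spaces, arXiv:2211.14400.
\bibitem{Sto} \`E.~A.~Storozhenko, On the approximation by algebraic polynomials of functions of class $L^p$, $0<p<1$, \emph{Math. USSR-Izv.} 11 (1977), 613--623.
\bibitem{Suz} T.~Suzuki, Adaptivity of deep ReLU network for learning in Besov and mixed smooth Besov spaces: optimal rate and curse of dimensionality, arXiv:1810.08033.
\bibitem{TEN} P.~Trunschke, M.~Eigel and A.~Nouy, Weighted sparsity and sparse tensor networks for least squares approximation, arXiv:2310.08942.
\bibitem{War} H.~E.~Warren, Lower bounds for approximation by nonlinear manifolds, \emph{Trans. Amer. Math. Soc.} 133 (1968), 167--178.
\bibitem{YF} Y.~Yang and J.~Fan, Approximation and learning of anisotropic and mixed smooth functions by deep ReLU neural networks, arXiv:2605.31152.
\end{thebibliography}

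\end{document}
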